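\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Three-dimensional compressible isentropic flows with large potential forces: critical data and steady states with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

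\noindent{\bf Abstract.} We consider the three-dimensional compressible isentropic Navier--Stokes equations with an arbitrarily large potential force. We obtain a unique global classical solution when the energy is small and the initial velocity is small in the critical space $\dot B^{1/2+3/p}_{2,\infty}$, where $\max\{6,3(\gamma+1)/2\}<p\le\infty$. The threshold depends on the initial density only through an $L^p$ bound. For $p=\infty$, smallness of the velocity in $\dot H^{1/2}$ is enough. The initial density and the steady state may both contain vacuum, and no compatibility condition is imposed. We also prove that every global solution with bounded density converges to a single steady state, even when the steady states form a continuum, provided the critical values of the potential fill no interval. An example shows that the usual uniform bound on the density fails at the critical regularity.

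\section{Introduction}

A viscous isentropic gas that fills $\R^3$ and is driven by a potential $f=f(x)$ obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\na P(\rho)=\mu\Delta u+(\mu+\lambda)\na\dv u+\rho\na f.
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma>1$, and the viscosities satisfy $\mu>0$, $2\mu+3\lambda\ge0$. We fix $\rho_\infty>0$ and prescribe
\begin{equation}\label{data}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad (\rho,u)\to(\rho_\infty,0)\quad\text{as }|x|\to\infty .
\end{equation}

For $f=0$, global solutions near a constant state were constructed by Matsumura and Nishida \cite{MN} for smooth data, by Hoff \cite{Hoff} for discontinuous data, and by Danchin \cite{Dan} in critical spaces. Large weak solutions are due to Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Smooth solutions with large data can implode \cite{MRRS}. Huang, Li and Xin \cite{HLX} obtained global classical solutions with vacuum and small energy. Their threshold depends on $\sup\rho_0$ and on $\|u_0\|_{\dot H^\beta}$ for some $\beta>1/2$. The recent scaling-invariant criteria of Wen \cite{Wen} and of Xu and Zhong \cite{XZ} also involve $\sup\rho_0$ and $\|\na u_0\|_{L^2}$; see \cite{XZ2} for related work with vacuum at infinity.

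The exponent $\beta=1/2$ has been reached, with large density variations, for inhomogeneous incompressible fluids \cite{Zhang,AGZ,HSWZ}. Wang, Wu and Xu \cite{WWX} reached it for the pressureless system, with $u_0\in\dot B^{1/2}_{2,1}$ and no vacuum. Densities with a large maximum were treated in \cite{HXZ} for short-pulse data and in \cite{WZ} for planar weak solutions. For local strong solutions with vacuum, the initial compatibility condition was removed in \cite{GLLZ,Huang}.

For large potentials, Matsumura and Yamagata \cite{MY} and Li and Matsumura \cite{LM} proved the stability of positive steady states under perturbations with small density oscillation. Li, Zhang and Zhao \cite[Theorem 1.1]{LZZ} allowed large oscillations and initial vacuum. They showed that data of small energy give a global classical solution that tends to the steady state, under four restrictions:
\begin{itemize}
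\item[(H1)] the steady density is bounded away from zero;
\item[(H2)] the energy threshold depends on $\sup\rho_0$;
\item[(H3)] it also depends on $\|\na u_0\|_{L^2}$, or on $\|u_0\|_{\dot H^\beta}$ with $\beta>1/2$;
\item[(H4)] $-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P(\rho_0)\in\sqrt{\rho_0}\,L^2$.
\end{itemize}
Decay rates near positive steady states are found in \cite{NWZ,SX}. When (H1) fails, the steady state need not be unique \cite{Erban}. Weak solutions in bounded domains still approach the set of steady states \cite{FP,NS}, but their convergence in the presence of a continuum of steady states is recorded as an open problem in \cite{BFN}.

In this paper we remove (H1) and (H4), and we replace (H2) and (H3) by conditions of critical scaling. We also prove convergence to a single steady state without assuming that it is unique.

We write $\int$ for integration over $\R^3$, $\|\cdot\|_i$ for the norm of $L^i(\R^3)$, and $\sigma=\sigma(t)=\min\{1,t\}$. Set
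\[
h(\rho)=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1},\qquad \phi=f+h(\rho_\infty),\qquad \rho_s=h^{-1}(\phi_+),\qquad \bar\rho=\sup\rho_s .
\]
For every $f\in H^2$ we have $\na P(\rho_s)=\rho_s\na f$ and $\rho_s-\rho_\infty\in L^2\cap L^\infty$. Condition (H1) says that $\inf\phi>0$. The initial energy is
\[
C_0=\int\Big(\frac12\rho_0|u_0|^2+G(\rho_0)\Big)dx,\qquad G(\rho)=\frac{P(\rho)-P(\rho_s)}{\gamma-1}-\phi\,(\rho-\rho_s).
\]
Under (H1) it is the energy used in \cite{LZZ}. Fix an exponent $p$ and define $\kappa$ by
\[
p_0:=\max\Big\{6,\frac{3(\gamma+1)}2\Big\}<p\le\infty,\qquad \kappa=\frac{1-6/p}{2(2-3/p)}\in\Big(0,\frac14\Big].
\]
We measure the initial velocity by
\[
N_0=\sup_{0<t\le1}t^{\kappa-1/2}K(t),\qquad K(t)=\inf_{v\in H^1}\Big(\|\sqrt{\rho_0}(u_0-v)\|_2+\sqrt t\,\|\na v\|_2\Big).
\]
Given $q\in(3,6)$, we look for solutions such that $\rho\ge0$ and, for all $0<\tau<T<\infty$,
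\begin{equation}\label{class}
\left\{\begin{aligned}
&(\rho-\rho_\infty,\,P(\rho)-P(\rho_\infty))\in L^\infty(0,T;H^2\cap W^{2,q}),\quad (\rho-\rho_\infty,\,\rho u)\in C([0,T];L^2),\\
&u\in L^\infty(0,T;H^1)\cap L^\infty(\tau,T;H^3\cap W^{3,q}),\quad u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{aligned}\right.
\end{equation}
By the Sobolev embedding and interpolation, $\rho_t,\na\rho,u_t,\na^2u$ are then continuous for $t>0$, so these solutions are classical.

\begin{thm}\label{thm1}
Let $q\in(3,6)$, $p\in(p_0,\infty]$, $M>0$ and $f\in H^2\cap W^{2,q}$. There are positive constants $\ve_0,\alpha,C$, depending only on $\mu,\lambda,A,\gamma,\rho_\infty,p,M$ and $\|f\|_{H^2}$, with the following property. Suppose that
\begin{equation}\label{reg}
\rho_0\ge0,\qquad(\rho_0-\rho_\infty,\,P(\rho_0)-P(\rho_\infty))\in H^2\cap W^{2,q},\qquad u_0\in H^2,
\end{equation}
and that, for some $\ve\in(0,\ve_0]$,
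\begin{equation}\label{small}
\|(\rho_0-\bar\rho)_+\|_p\le M,\qquad C_0+N_0\le\ve .
\end{equation}
Then \eqref{NS}--\eqref{data} has a unique global solution in the class \eqref{class}. For all $t>0$,
\begin{equation}\label{unif}
\rho\le C\sigma^{-1/\gamma},\qquad\|\na u\|_2\le C\ve^\alpha\sigma^{-\kappa},
\end{equation}
and, with $\tilde\rho=\max\{\sup\rho_0,\bar\rho+1\}$,
\begin{equation}\label{sup}
\rho\le\tfrac32\,\tilde\rho\,\big(1+\|\na u_0\|_2\big)^{C\ve^\alpha}.
\end{equation}
\end{thm}

\begin{re}\label{re1}
Lemma \ref{lemN} below gives
\begin{equation}\label{Nbounds}
N_0\le C\|u_0\|_{\dot B^{1/2+3/p}_{2,\infty}},\qquad N_0\le(2C_0)^\kappa\|\na u_0\|_2^{1-2\kappa}.
\end{equation}
The first bound with $p=\infty$ gives a theorem of Fujita--Kato type: for bounded densities it suffices that $C_0+\|u_0\|_{\dot H^{1/2}}$ be small. To our knowledge this is new even for $f=0$. The second bound shows that small energy suffices when $\|\na u_0\|_2$ and $\|(\rho_0-\bar\rho)_+\|_p$ are bounded, however large $\sup\rho_0$ may be. In that case \eqref{sup} gives $\rho\le2\tilde\rho$. Under (H1)--(H4), our solution coincides with that of \cite{LZZ} by uniqueness.
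\end{re}

\begin{re}
If $(\rho,u)$ solves \eqref{NS} with $f=0$, then so does
\[
\big(L^{3/p}\rho,\;L^{1-3/p}u\big)\big(Lx,\;L^{2-3/p}t\big),
\]
with $A$ replaced by $AL^{2-3(\gamma+1)/p}$. This scaling preserves the norms of $L^p\times\dot B^{1/2+3/p}_{2,\infty}$, and it is an exact symmetry when $p=3(\gamma+1)/2$. For $\gamma\ge3$, Theorem \ref{thm1} therefore covers all $p$ above the scaling exponent. We do not treat $p\le p_0$, and we do not prove that blowup occurs for velocities that are small only in a weaker norm.
\end{re}

We turn to the large-time behavior. A \emph{steady state} is a function $\rho_*\ge0$ with $\rho_*-\rho_\infty\in L^2\cap L^\infty$ and $\na P(\rho_*)=\rho_*\na f$. Let $\Omega$ be the unbounded component of $\{\phi>0\}$. Its complement $\Sigma$ is compact. The next theorem needs no smallness, and it applies in particular to the solutions of Theorem \ref{thm1}.

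\begin{thm}\label{thm2}
Let $f\in H^2\cap W^{2,q}$, and let $(\rho,u)$ be a global solution in the class \eqref{class} with $\sup_{x,t}\rho<\infty$. As $t\to\infty$, $\|\na u\|_{L^2\cap L^6}\to0$, and the $L^i$ distance from $\rho(t)$ to the set of steady states tends to zero for every $i\in(2,\infty)$. Suppose moreover that
\begin{equation}\label{sard}
\{f(x):x\in\Sigma,\ \na f(x)=0\}\quad\text{contains no interval.}
\end{equation}
Then there is a single steady state $\rho_*$, equal to $\rho_s$ on $\Omega$, such that
\[
\lim_{t\to\infty}\|\rho(t)-\rho_*\|_i=0\qquad\text{for all }i\in(2,\infty).
\]
\end{thm}

\begin{re}
Under (H1) the set $\Sigma$ is empty, so \eqref{sard} holds and $\rho_*=\rho_s$. By Sard's theorem, \eqref{sard} also holds whenever $f\in C^3$. If $f$ has strict local maxima in $\{\phi<0\}$, any small masses can rest near them, and $\rho_s$ belongs to a continuum of steady states. Theorem \ref{thm2} thus answers the question in \cite{BFN} for classical solutions of the Cauchy problem with bounded density and potentials of class $C^3$. It does not cover general weak solutions.
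\end{re}

Our last result shows that the final factor in \eqref{sup} cannot be dropped. A continuation argument based on the bound $\rho\le2\tilde\rho$, as in \cite{HLX,LZZ}, therefore cannot reach $\beta=1/2$.

\begin{thm}\label{thm3}
Let $f=0$ and $\rho_0\equiv\rho_\infty$. There are $u_0^n\in C_c^\infty$ with $\|u_0^n\|_{H^{1/2}}\to0$ whose global solutions satisfy $\sup_{0\le t\le1}\rho^n(0,t)\to\infty$.
\end{thm}

Let us describe the proofs. We rely on the effective viscous flux and the material-derivative estimates of Hoff \cite{Hoff}, on the damping of the density along particle paths \cite{Hoff,Lions,HLX}, and on the logarithmic estimate for $\na\rho$ from \cite{HLX2,HLX}. Four further ingredients are needed.

First, we estimate the solution only on time windows of length $\sigma(t)/2$. Hence we never need $\rho-\rho_s$ to be integrable in time. That integrability is proved in \cite{LZZ} by dividing by $\rho_s$, which requires (H1).

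Second, at critical regularity the flux is only of size $\ve^\alpha/t$, which is not integrable at $t=0$. We therefore let the density become large, and show that it does so only on a small set. The initial velocity enters through the energy relative to a frozen field $v$. This replaces the linear splittings used in \cite{HLX,Zhang,WWX}.

Third, let $\omega$ be the initial density transported by the flow. The initial energy of the acceleration with weight $\omega^3$ is finite without (H4). This is enough to propagate the $W^{2,q}$ regularity of $\rho$.

Fourth, where $\na f\ne0$ and the density is small, a De Giorgi iteration bounds the pressure linearly by a quantity that is square integrable in time. This inequality plays the role of a {\L}ojasiewicz inequality, and it prevents mass from oscillating between the wells of the potential.

Section 2 collects auxiliary facts. Sections 3 and 4 contain the time-independent and the higher-order estimates. Section 5 studies large times, and Section 6 proves the theorems.

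\section{Auxiliary lemmas}

Write $\nu=2\mu+\lambda$, $P=P(\rho)$, $\dot v=D_tv=v_t+u\cdot\na v$, $(\na v)_{ik}=\partial_kv^i$, and
\[
\bS(v)=\mu\na v+(\mu+\lambda)(\dv v)\,\mathrm{Id},\qquad\cL v=\dv\bS(v),\qquad a(v,w)=\int\bS(v):\na w\,dx .
\]
Since $\mu+\lambda>0$, we have $\bS(v):\na v\ge\mu|\na v|^2$. Throughout,
\begin{gather*}
\Pi=P-P(\rho_s),\qquad R=(\rho-\rho_s)\na f,\qquad F=\nu\dv u-\Pi,\\
X=\|\na u\|_2,\qquad Y=\|\sqrt\rho\,\dot u\|_2,\qquad Z=\|\na\dot u\|_2 .
\end{gather*}
We freely use the Sobolev and Gagliardo--Nirenberg inequalities, and the $L^i$ estimates ($1<i<\infty$) for $\Delta$ and $\cL$. The first lemma is the classical local theory \cite{Nash,MN}, combined with persistence of regularity. The second is from \cite{HLX2}.

\begin{lem}\label{lemloc}
Let $\rho_0-\rho_\infty,u_0,f\in H^\infty=\bigcap_kH^k$ and $\inf\rho_0>0$. There is a unique maximal solution with $(\rho-\rho_\infty,u)\in C^\infty([0,T_*);H^\infty)$ and $\rho>0$. If $T_*<\infty$, then $\|(\rho-\rho_\infty,u)\|_{H^3}+\|1/\rho\|_\infty$ is unbounded on $[0,T_*)$.
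\end{lem}

\begin{lem}\label{lemBKM}
If $3<q<\infty$, $\na v\in L^2$ and $\na^2v\in L^q$, then
\[
\|\na v\|_\infty\le C\big(\|\dv v\|_\infty+\|\curl v\|_\infty\big)\log\big(e+\|\na^2v\|_q\big)+C\|\na v\|_2+C .
\]
\end{lem}

\begin{lem}\label{lemL2}
For $\rho\ge0$ and $v\in H^1$ we have $\|v\|_2\le C(\|\sqrt\rho\,v\|_2+\|\na v\|_2)$, where $C$ depends only on $\rho_\infty$ and a bound for $\|\rho-\rho_\infty\|_2$.
\end{lem}
\begin{proof}
Apply Young's inequality to $\rho_\infty\|v\|_2^2\le\|\sqrt\rho\,v\|_2^2+C\|\rho-\rho_\infty\|_2\|v\|_2^{1/2}\|\na v\|_2^{3/2}$.
\end{proof}

We attach to each time $t>0$ a length and a density level:
\begin{equation}\label{scales}
\ell=\sigma^{1/(2-3/p)},\qquad\Lambda=\ell^{-3/p};\qquad\text{thus}\quad\sigma=\Lambda\ell^2,\quad\sigma\ell^{-3/2}=\sigma^\kappa .
\end{equation}

\begin{lem}\label{lemN}
If $\|(\rho_0-\bar\rho)_+\|_p\le M$, then \eqref{Nbounds} holds.
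\end{lem}
\begin{proof}
The choices $v=0$ and $v=u_0$ give $K(t)\le\min\{(2C_0)^{1/2},\sqrt t\,\|\na u_0\|_2\}$, which proves the second bound.

For the first, let $\beta=1/2+3/p<1$ and normalize $\|u_0\|_{\dot B^\beta_{2,\infty}}=1$. Let $v$ be the part of $u_0$ with frequencies $|\xi|\le1/\ell$, and let $w=u_0-v$. Then $\|\na v\|_2\le C\ell^{\beta-1}$, and $\|w\|_{\dot H^s}\le C\ell^{\beta-s}$ for $s=0$ and $s=3/(2p)$. Since $\dot H^{3/(2p)}\subset L^{2p/(p-1)}$,
\[
K(t)^2\le C\big(\bar\rho\|w\|_2^2+M\|w\|_{2p/(p-1)}^2+t\|\na v\|_2^2\big)\le C\ell^{2\beta-3/p}=Ct^{1-2\kappa}.\qedhere
\]
\end{proof}

\begin{lem}\label{lemE}
For solutions in the class \eqref{class}, the energy $E=\int(\frac12\rho|u|^2+G(\rho))dx$ satisfies $E'+a(u,u)=0$ for $t>0$. Moreover, for every $\rho^*>0$,
\begin{equation}\label{Gbounds}
|\{\rho>\bar\rho+1\}|\le CE,\qquad\int_{\{\rho\le\rho^*\}}(\rho-\rho_s)^2dx\le C(\rho^*)\big(E+E^{\min\{1,2/\gamma\}}\big).
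\end{equation}
\end{lem}
\begin{proof}
With $P_\infty=P(\rho_\infty)$, the continuity equation gives
\[
G(\rho)_t=-\dv\Big[\Big(\frac P{\gamma-1}-\phi\rho+P_\infty\Big)u\Big]-(P-P_\infty)\dv u-\rho u\cdot\na f ,
\]
and the expression in square brackets is integrable. Adding the momentum equation tested with $u$ gives the identity.

Since $h(\rho_s)-\phi=\phi_-$ vanishes where $\rho_s>0$,
\[
G(\rho)=\frac{P-P(\rho_s)}{\gamma-1}-h(\rho_s)(\rho-\rho_s)+\phi_-\rho\ge c(\rho-\rho_s)^2(\rho+\rho_s)^{\gamma-2}.
\]
This gives the first bound in \eqref{Gbounds}. If $\rho\le\rho^*$, it gives $G\ge c(\rho-\rho_s)^2$, unless $\gamma>2$ and $\rho_s<\rho_\infty/2$. In that case $G\ge c|\rho-\rho_s|^\gamma$, and we use H\"older's inequality and $|\{\rho_s<\rho_\infty/2\}|\le C\|f\|_2^2$.
\end{proof}

We next record Hoff's identities. The momentum equation implies
\begin{equation}\label{mom}
\rho\dot u=\cL u-\na\Pi+R,\qquad\Delta F=\dv(\rho\dot u-R),\qquad\mu\Delta\curl u=\curl(\rho\dot u-R).
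\end{equation}
Let $\cD v=v_t+\partial_k(u^kv)$. For a vector field $v$ and a matrix field $\bT$,
\begin{equation}\label{comm}
\cD(\rho v)=\rho\dot v,\qquad D_t\na v=\na\dot v-\na v\na u,\qquad\cD\dv\bT=\dv\big(\dot\bT+\bT\dv u-\bT(\na u)^\top\big).
\end{equation}
Applying $\cD$ to $\rho\dot u=\dv(\bS(u)-P\,\mathrm{Id})+\rho\na f$, and using $\dot P=-\gamma P\dv u$, we obtain
\begin{equation}\label{acc}
\rho\ddot u=\dv\big(\bS(\dot u)+\bQ\big)+\rho g,\qquad g=(\na^2f)u .
\end{equation}
The entries of $\bQ$ are linear combinations of products $\partial u\,\partial u$ and $P\,\partial u$, with coefficients depending only on $\mu,\lambda,\gamma$. Testing \eqref{acc} with $\dot u$, and using \eqref{comm} once more, gives
\begin{align}
(Y^2)'+\mu Z^2&\le C\|\bQ\|_2^2+C\|\na^2f\|_2\|\rho\dot u\|_3X,\label{Yineq}\\
\big|\tfrac12a(u,u)'-a(u,\dot u)\big|&\le C\|\na u\|_3^3 .\label{Xineq}
\end{align}

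\begin{lem}\label{lemB}
Let a solution in the class \eqref{class} satisfy $\rho\le\rho^*$ and $E\le E^*$ on a time interval. Put $\cE=\frac12a(u,u)-\int(\Pi\dv u+R\cdot u)dx$. With constants depending also on $\rho^*$ and $E^*$,
\begin{gather}
\|\na u\|_6\le C(1+Y),\qquad|\cE-\tfrac12a(u,u)|\le CX,\label{B1}\\
\cE'+\tfrac12Y^2\le C(X+X^6),\label{B2}\\
(Y^2)'+\tfrac\mu2Z^2\le CX(1+Y)^3+CX^2.\label{B3}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{Gbounds}, $\Pi$ and $\rho-\rho_s$ are bounded in $L^2\cap L^\infty$, and $R$ is bounded in $L^{6/5}\cap L^6$. Then \eqref{B1} follows from \eqref{mom}.

Also by \eqref{mom}, $\int\rho\dot u\cdot u\,dx=-\cE-\frac12a(u,u)$. Differentiating this and using \eqref{acc} gives
\[
\cE'+Y^2=a(u,\dot u)-\tfrac12a(u,u)'+\int(\bQ:\na u-\rho g\cdot u)dx\le C\big(\|\na u\|_3^3+X^2+\|\rho u\|_3X\big).
\]
Since $\|\na u\|_3^3\le CX^{3/2}(1+Y)^{3/2}$ and $\|\rho u\|_3\le CX^{1/2}$, we obtain \eqref{B2}. Finally, \eqref{B3} follows from \eqref{Yineq}, because $\|\na u\|_4^4\le CX(1+Y)^3$ and $\|\rho\dot u\|_3\le C(Y+Z)$.
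\end{proof}

\section{Time-independent a priori estimates}

In this section $(\rho,u)$ is a solution from Lemma \ref{lemloc}, with $C_0\le1$ and $\|(\rho_0-\bar\rho)_+\|_p\le M$. Of $\bar\rho$ we use only that it is a fixed upper bound for $\rho_s$. Constants depend only on $\bar\rho$ and on the quantities listed in Theorem \ref{thm1}. Fix
\[
p_0<j<m<p,\qquad\frac1r=\frac16+\frac1j,\qquad B=2(\bar\rho+M+1),
\]
so that $3<r<6$. For $t>0$ let $I(t)=[t-\sigma/2,t]$ and $J(t)=[t-\sigma/4,t]$. On $I(t)$, each of the weights $\sigma,\ell,\Lambda$ stays within a factor $2$ of its value at $t$. Define, with the weights evaluated at $t$,
\[
\Phi(t)=\sigma^\kappa X(t)+\sigma^{\kappa+1/2}Y(t)+\int_{J(t)}\big(\|F\|_\infty+\ell^{-3/m}\|F\|_m\big)ds .
\]
The function $\Phi$ is continuous, and $\Phi(t)=O(t^\kappa)$ as $t\to0$ because the solution is smooth.

\begin{pro}\label{pro}
There are $\delta_0>0$ and $\alpha\in(0,\kappa]$ such that, if $N_0+C_0^\alpha<\delta\le\delta_0$, then on $(0,T_*)$
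\begin{gather}
\Phi(t)\le C\min\big\{\delta,\ (1+\|\na u_0\|_2)\,\sigma^\alpha\big\},\label{Phi}\\
P\le C/\sigma,\qquad\rho\le\tfrac32\,\tilde\rho\,(1+\|\na u_0\|_2)^{C\delta}.\label{rho}
\end{gather}
\end{pro}

The proof follows three lemmas. The first shows that the density is large only on a small set.

\begin{lem}\label{lem31}
There are $\eta_1\in(0,1]$ and $\alpha\in(0,\kappa]$ with the following property. If $\Phi\le\eta_1$ on $(0,T]$, then on that interval, with $d=d(t)=(C_0\sigma)^\alpha$,
\begin{gather}
P\le C/\sigma,\qquad\int_{\{\rho>2B\Lambda\}}\rho^mdx\le C\Lambda^m\ell^3,\label{d1}\\
\sigma^\kappa\big(\|\Pi\|_2+\|R\|_{L^{6/5}\cap L^r}\big)\le Cd^2 .\label{d2}
\end{gather}
\end{lem}
\begin{proof}
Along a particle path, $y=1/P$ solves the linear equation
\begin{equation}\label{ode}
\dot y=\frac\gamma\nu\Big(1-\big(P(\rho_s)-F\big)y\Big).
\end{equation}
We integrate it over $J(t)$, using $y>0$ and $\int_{J(t)}\|F\|_\infty ds\le1$. This gives $y(t)\ge c\sigma$, the first bound in \eqref{d1}. For $t\ge1$, the second bound follows from the first and \eqref{Gbounds}.

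Let $t\le1$. For a constant $N\ge B$, put $b(\rho)=(\rho-N)_+^m$ and $W_N=\|(\rho-N)_+\|_m$. We have $0\le\rho b'-b\le\rho b'$. On $\{\rho>N\}$ we have $\Pi\ge0$, and so $-\nu\dv u\le|F|$. Hence
\[
(W_N^m)'=-\int(\rho b'-b)\dv u\,dx\le\frac m\nu W_N^{m-1}\|\rho F\|_m ,
\]
which gives
\begin{equation}\label{W}
W_N(t)\le W_N(0)+\frac1\nu\int_0^t\|\rho F\|_m\,ds .
\end{equation}
For $N=B\Lambda(t)$ we have $W_N(0)\le C\Lambda\ell^{3/m}$. Indeed, $W_N(0)=0$ if $p=\infty$, and otherwise $W_N(0)^m\le\Lambda^{m-p}M^p$ with $\Lambda^{-p}=\ell^3$. Let
\[
V=\sup_{0<t\le\min\{1,T\}}\Lambda^{-1}\ell^{-3/m}\|(\rho-B\Lambda)_+\|_m .
\]
This is finite, since $\rho<B\Lambda$ for small $t$. At each time $s\le\min\{1,T\}$,
\[
\|\rho F\|_m\le(B+V)\,\Lambda\ell^{3/m}\big(\ell^{-3/m}\|F\|_m+\|F\|_\infty\big).
\]
The weight $\Lambda\ell^{3/m}$ is a positive power of $s$, because $m<p$. Summing over the intervals $J((3/4)^nt)$, $n\ge0$, we obtain
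\[
\int_0^t\|\rho F\|_m\,ds\le C\eta_1(B+V)\,\Lambda(t)\ell(t)^{3/m}.
\]
By \eqref{W}, $V\le C+C\eta_1(B+V)$. So $V\le C$ if $\eta_1$ is small, and \eqref{d1} follows. Taking $N=B$ in \eqref{W} now gives $W_B\le C$ as well.

Consequently, for all $t\le T$, the set $S=\{\rho>2B\}$ satisfies $\int_S\rho^m\le C$, and $|S|\le CC_0$ by \eqref{Gbounds}. Thus $\int_S\rho^j\le CC_0^{1-j/m}$. Outside $S$ we have $|\Pi|\le C|\rho-\rho_s|\le C$, and \eqref{Gbounds} applies. Therefore $\|\rho-\rho_s\|_{L^2\cap L^j}$ and $\|\Pi\|_{L^2(S^c)}$ are bounded by a constant times a positive power of $C_0$. So is $\|R\|_{L^{6/5}\cap L^r}$, because $\na f\in L^3\cap L^6$.

It remains to bound $\Pi$ on $S$. If $2\gamma\le j$, then $\int_S\Pi^2\le CC_0^{1-j/m}$. If $2\gamma>j$, the bound $P\le C/\sigma$ gives
\[
\sigma^{2\kappa}\int_S\Pi^2dx\le C\sigma^{2\kappa-2+j/\gamma}C_0^{1-j/m}.
\]
The exponent of $\sigma$ equals $j/\gamma-3/(2-3/p)$. It is positive, since $j(2-3/p)>2j-3>3\gamma$. This proves \eqref{d2} for small $\alpha$.
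\end{proof}

The second lemma is a regularity estimate on one window. Put $D(t)^2=\sigma(t)^{2\kappa-1}\int_{I(t)}X^2ds$.

\begin{lem}\label{lem32}
If $\Phi\le\eta_1$ on $(0,T]$, then for $t\in(0,T]$
\[
\|u(t)\|_\infty\le C\ell/\sigma,\qquad\Phi(t)\le C\Big(D(t)+d(t)+\sup_{I(t)}\Phi^{3/2}\Big).
\]
\end{lem}
\begin{proof}
Freeze $\sigma,\ell,\Lambda,d,D$ at time $t$, and let $\eta=\sup_{I(t)}\Phi\le1$. For $s\in[\frac12,1]$ set
\[
(\hat\rho,\hat u,\hat P,\hat\Pi,\hat F,\hat R,\hat f)(x,s)=\Big(\frac\rho\Lambda,\ \frac\sigma\ell u,\ \sigma P,\ \sigma\Pi,\ \sigma F,\ \sigma\ell R,\ \sigma\Lambda f\Big)\big(\ell x,\ t+\sigma(s-1)\big).
\]
These functions satisfy \eqref{mom}--\eqref{Xineq} with the same viscosities and the same constants. Moreover $\hat X=\sigma^\kappa X$ and $\hat Y=\sigma^{\kappa+1/2}Y$. We drop the hats. By \eqref{scales} and Lemma \ref{lem31}, with $S=\{\rho>4B\}$, we have on $[\frac12,1]$
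\begin{gather*}
X+Y\le C\eta,\qquad\int_{1/2}^1X^2ds=D^2,\qquad P+\|\na^2f\|_2+\int_S\rho^mdx\le C,\\
\|\Pi\|_{L^2\cap L^4}+\|R\|_{L^{6/5}\cap L^r}\le Cd .
\end{gather*}
The $L^4$ bound comes from $\|\Pi\|_2\le Cd^2$ and $|\Pi|\le C$. The number $\Phi(t)$ becomes
\[
X(1)+Y(1)+\int_{3/4}^1\big(\|F\|_\infty+\|F\|_m\big)ds .
\]

We first prove three estimates at a fixed time. On $S$ we use H\"older's inequality and $\|\dot u\|_6\le CZ$, and off $S$ we interpolate between $L^2$ and $L^6$. This gives
\begin{equation}\label{w1}
\|\rho\dot u\|_i\le C(Y+Z)\qquad(2\le i\le r).
\end{equation}
Next, $\|\rho\dot u\|_{L^2(S^c)}\le CY$ and $\|\rho\dot u\|_{L^{12/7}(S)}\le\|\sqrt\rho\|_{L^{12}(S)}Y\le CY$. The operator $\na\cL^{-1}$ maps $L^2$ to $L^6$ and $L^{12/7}$ to $L^4$. So \eqref{mom} gives $\na u=V_1+V_2$ with $\|V_1\|_6+\|V_2\|_4\le C(Y+d)$. The set $\{|\na u|>X\}$ has measure at most $1$, and off this set $\int|\na u|^4\le X^4$. Hence
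\begin{equation}\label{w2}
\|\na u\|_4\le C(X+Y+d)\le C(\eta+d).
\end{equation}
In particular $\|u\|_\infty\le C(\|u\|_6+\|\na u\|_4)\le C$, which is the first assertion. Finally, testing \eqref{mom} with $\dot u$ gives
\begin{equation}\label{w3}
Y^2=-a(u,\dot u)+\int(\Pi\dv\dot u+R\cdot\dot u)dx\le C(X+d)Z .
\end{equation}

By \eqref{w2}, $\|\bQ\|_2\le C(X+(\eta+d)^2)$. Thus \eqref{Yineq} and \eqref{w1} give
\[
(Y^2)'+\tfrac\mu2Z^2\le C\big(X^2+Y^2+(\eta+d)^4\big).
\]
Multiply by $\zeta^2$, where $\zeta=s-\frac12$. By \eqref{w3}, the resulting term $C\zeta Y^2$ is at most $\frac\mu4\zeta^2Z^2+C(X^2+d^2)$. Integrating, we find
\[
\sup_{[3/4,1]}Y^2+\int_{3/4}^1Z^2ds\le C(D^2+d^2+\eta^4).
\]
By \eqref{Xineq} and \eqref{w2}, $|a(u,u)'|\le C(X^2+Z^2+(\eta+d)^3)$. Hence $\sup_{[3/4,1]}X^2\le C(D^2+d^2+\eta^3)$. Since $r>3$, \eqref{mom} and \eqref{w1} give
\[
\|F\|_\infty+\|F\|_m\le C(\|F\|_2+\|\na F\|_r)\le C(X+Y+Z+d).
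\]
Integration over $[\frac34,1]$ completes the proof.
\end{proof}

The third lemma bounds the dissipation on a window by the data.

\begin{lem}\label{lem33}
If $\Phi\le\eta_1$ on $(0,T]$, then $D(t)\le C\big(\sigma^{\kappa-1/2}K(\sigma)+d(t)\big)$ for $t\in(0,T]$.
\end{lem}
\begin{proof}
For $t\ge1$, Lemma \ref{lemE} gives $D^2\le C_0/\mu\le Cd^2$. Let $t\le1$. Fix $v\in H^1$, independent of time, and put $w=u-v$. By \eqref{mom},
\[
\frac12\frac d{ds}\|\sqrt\rho\,w\|_2^2+a(w,w)=-a(v,w)+\int\big(\Pi\dv w+R\cdot w-\rho\,(u\cdot\na v)\cdot w\big)dx .
\]
At time $s\le t$, \eqref{d1} gives $\|\rho\|_{L^3(\{\rho>2B\Lambda\})}\le C\Lambda\ell=C(\Lambda s)^{1/2}$. Therefore
\[
\|\rho w\|_2\le C\Lambda^{1/2}\big(\|\sqrt\rho\,w\|_2+s^{1/2}\|\na w\|_2\big).
\]
By Lemma \ref{lem32}, $\Lambda^{1/2}\|u\|_\infty\le Cs^{-1/2}$. Using also \eqref{d2}, we obtain
\[
\frac d{ds}\|\sqrt\rho\,w\|_2^2+\mu\|\na w\|_2^2\le C\Big(\|\na v\|_2^2+s^{-2\kappa}d(t)^2+s^{-1/2}\|\na v\|_2\|\sqrt\rho\,w\|_2\Big).
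\]
The integral of the last term over $(0,t)$ is at most $\frac12\sup_{[0,t]}\|\sqrt\rho\,w\|_2^2+Ct\|\na v\|_2^2$. Hence
\[
\int_0^tX^2ds\le C\Big(\|\sqrt{\rho_0}(u_0-v)\|_2^2+t\|\na v\|_2^2+t^{1-2\kappa}d(t)^2\Big).
\]
Now take the infimum over $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro}]
By Lemmas \ref{lem32} and \ref{lem33}, there is $\eta_0\in(0,\eta_1]$ such that $\Phi\le\eta_0$ on $(0,T]$ implies
\begin{equation}\label{boot}
\Phi(t)\le C\big(\sigma^{\kappa-1/2}K(\sigma)+(C_0\sigma)^\alpha\big)+\tfrac12\sup_{I(t)}\Phi\qquad(0<t\le T).
\end{equation}
Then $\sup_{(0,T]}\Phi\le C\delta\le\eta_0/2$ if $\delta_0$ is small. By continuity, these bounds hold on all of $(0,T_*)$.

We also have $\sigma^{\kappa-1/2}K(\sigma)\le\sigma^\alpha\|\na u_0\|_2$, and $\sup_{(0,T]}\sigma^{-\alpha}\Phi$ is finite for $T<T_*$. So \eqref{boot} gives the second half of \eqref{Phi}. The first bound in \eqref{rho} is contained in \eqref{d1}.

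Let $n_0=1+\|\na u_0\|_2$. Cover $(0,1]$ by the intervals $J((3/4)^n)$, and later times by intervals $J(t)$ of length $1/4$. Then \eqref{Phi} gives
\[
\int_s^t\|F\|_\infty\le L+C\delta(t-s)\quad(0\le s<t<T_*),\qquad L=C\delta\log(e+n_0/\delta).
\]
For small $\delta_0$ we have $P(\bar\rho)+C\delta\le P(\bar\rho+1)\le P(\tilde\rho)$. Solving \eqref{ode} from time $0$, with $k=\gamma P(\tilde\rho)/\nu$, we get
\[
y(t)\ge e^{-\gamma L/\nu}\Big(y(0)e^{-kt}+\frac\gamma\nu\int_0^te^{-k(t-s)}ds\Big)\ge\frac{e^{-\gamma L/\nu}}{P(\tilde\rho)} .
\]
Thus $\rho\le\tilde\rho\,e^{L/\nu}\le\tilde\rho\,(e+1/\delta)^{C\delta}n_0^{C\delta}$. This proves \eqref{rho} for small $\delta_0$.
\end{proof}

\section{Time-dependent higher-order estimates}

We keep the assumptions of Proposition \ref{pro} and work on $[0,T]$, where $T<T_*$. Constants may now depend on an upper bound for $T$, on $\|f\|_{W^{2,q}}$, and on the norms in \eqref{reg}. They do not depend on $\inf\rho_0$. By \eqref{rho} the density is bounded, so Lemma \ref{lemB} applies. Let
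\[
\vartheta=\frac32-\frac3q<1,\qquad b(t)=1+Y+\|\rho\dot u\|_q,\qquad\cX=H^1\cap W^{1,q}\subset L^\infty .
\]

\begin{lem}\label{lem41}
We have
\begin{gather}
\sup_{[0,T]}\big(\|u\|_{H^1}+tY^2+\|\na\rho\|_{L^2\cap L^q}\big)+\int_0^T\big(Y^2+tZ^2+b+tb^2\big)dt\le C,\label{h1}\\
\|\na^2u\|_{L^2\cap L^q}+\|\na u\|_\infty\le Cb .\label{h2}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{Phi}, $X^4\le C\sigma^{4\alpha-4\kappa}$. This is integrable on $(0,T)$ because $\kappa\le1/4$. For large $C_1$, the quantity $\cE+C_1$ is comparable to $1+X^2$. So \eqref{B2} and Gronwall's inequality bound $\sup X$ and $\int_0^TY^2$, and Lemma \ref{lemL2} bounds $\|u\|_2$. By \eqref{B3},
\[
\big(t(1+Y^2)\big)'+\tfrac\mu2tZ^2\le(1+Y^2)\big(1+Ct(1+Y^2)\big),
\]
which bounds $\sup tY^2$ and $\int_0^TtZ^2$. Since
\[
\|\rho\dot u\|_q\le CY^{1-\vartheta}Z^\vartheta\le Ct^{-\vartheta/2}(Y+\sqrt t\,Z),
\]
we get $\int_0^T(b^s+tb^2)dt\le C$ for some $s>1$.

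By \eqref{mom}, $\|\dv u\|_\infty+\|\curl u\|_\infty\le Cb$. For $i=2,q$, the equations \eqref{NS} give
\[
\|\na^2u\|_i\le C(b+\|\na\rho\|_i),\qquad\frac d{dt}\|\na\rho\|_i\le C\|\na u\|_\infty\|\na\rho\|_i+C\|\na^2u\|_i .
\]
By Lemma \ref{lemBKM}, $z=\log(e+\|\na\rho\|_q)$ satisfies $z'\le Cb\log(e+b)\,z$, so $z\le C$. Hence $\|\na^2u\|_q+\|\na u\|_\infty\le Cb$. The bounds with $i=2$ now follow from Gronwall's inequality.
\end{proof}

Differentiating $\dot v=v_t+u\cdot\na v$ twice and using \eqref{h2}, we have for every smooth $v$
\begin{equation}\label{transp}
\frac d{dt}\|\na v\|_\cX\le Cb\|\na v\|_\cX+C\|\na\dot v\|_\cX .
\end{equation}
Let $\omega$ solve $\dot\omega=0$ with $\omega(0)=\rho_0$. By \eqref{h1}--\eqref{transp},
\[
C^{-1}\omega\le\rho\le C\omega,\qquad\|\na\omega\|_\cX\le C .
\]
The elliptic estimate applied to $\omega v$ gives, for $i=2,q$,
\begin{equation}\label{well}
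\|\omega\na^2v\|_i\le C\big(\|\omega\cL v\|_i+\|\na v\|_i+\|\,|v|\,\na^2\omega\|_i\big),
\end{equation}
and the same holds with $\Delta$ in place of $\cL$. Since $\na^2\omega$ is bounded in $L^3$, we have in particular
\begin{equation}\label{well2}
\|\omega\na v\|_6+\|\omega\na^2v\|_2\le C\big(\|\omega\cL v\|_2+\|\na v\|_2\big).
\end{equation}
The next lemma replaces the compatibility condition.

\begin{lem}\label{lem42}
We have $\displaystyle\int_0^T\|\omega^2\na\dot u\|_{L^2\cap L^q}\,dt\le C$.
\end{lem}
\begin{proof}
Put $\Xi=|\na u|+|\na u|^2$. Then
\[
|\bQ|\le C\Xi,\qquad|\dot\bQ|\le Cb(|\na\dot u|+\Xi),\qquad\|\Xi\|_2^2\le C(1+Y)^3,\qquad\|g\|_2\le C .
\]
Let $Y_\omega^2=\int\rho\omega^3|\dot u|^2dx$ and $Z_\omega^2=\int\omega^3|\na\dot u|^2dx$. Using only $u_0\in H^2$, we have
\[
Y_\omega(0)\le C\|\cL u_0-\na P(\rho_0)+\rho_0\na f\|_2\le C .
\]
By \eqref{well2} and the momentum equation, $\|\omega\na u\|_6+\|\omega\na^2u\|_2\le C(1+Y_\omega)$. Hence
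\[
\|\omega^{3/2}\Xi\|_2\le C\big(1+\|\omega\na u\|_6\|\na u\|_3\big)\le C(1+Y_\omega)(1+Y).
\]
Test \eqref{acc} with $\omega^3\dot u$. The terms containing $\na\omega$ are at most
\[
C\int\omega^2(|\na\dot u|+\Xi)|\dot u|\,dx\le C\big(Z_\omega+\|\omega^{3/2}\Xi\|_2\big)Y .
\]
Therefore $(Y_\omega^2)'+\mu Z_\omega^2\le C(1+Y^2)(1+Y_\omega^2)$, and Gronwall's inequality gives
\begin{equation}\label{wt1}
\sup_{[0,T]}\|\omega\na^2u\|_2+\int_0^TZ_\omega^2dt\le C,\qquad\|\omega^{3/2}\Xi\|_2\le C(1+Y).
\end{equation}

Next let $\chi=\omega^3$ or $\chi=1$. In both cases $\dot\chi=0$ and $|\na\chi|\le C\sqrt{\rho\chi}$. Define
\[
\cF_\chi=\int\chi\big(\tfrac12\bS(\dot u)+\bQ\big):\na\dot u\,dx .
\]
Test \eqref{acc} with $\chi\ddot u$, and write $\na\ddot u=D_t\na\dot u+\na\dot u\na u$. Since
\[
\big(\bS(\dot u)+\bQ\big):D_t\na\dot u=D_t\big[\big(\tfrac12\bS(\dot u)+\bQ\big):\na\dot u\big]-\dot\bQ:\na\dot u ,
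\]
we obtain
\begin{equation}\label{wt2}
\cF_\chi'+\frac12\int\rho\chi|\ddot u|^2dx\le Cb\int\chi\big(|\na\dot u|^2+\Xi^2\big)dx+C\big(Z^2+(1+Y)^3\big).
\end{equation}
Moreover
\[
\frac\mu4\int\chi|\na\dot u|^2dx-C\int\chi\Xi^2dx\le\cF_\chi\le C\int\chi\big(|\na\dot u|^2+\Xi^2\big)dx .
\]
Take $\chi=\omega^3$ and multiply \eqref{wt2} by $t$. By \eqref{h1} and \eqref{wt1}, $t\int\chi\Xi^2dx$ is bounded, while $|\cF_\chi|$, $b$ and $t(Z^2+(1+Y)^3)$ are bounded in $L^1(0,T)$. Gronwall's inequality gives $\int_0^Tt\|\omega^2\ddot u\|_2^2dt\le C$.

By \eqref{h1}, \eqref{h2} and \eqref{wt1},
\[
\|\omega\dv\bQ\|_2\le Cb\big(\|\omega\na^2u\|_2+\|\na\rho\|_2\big)\le Cb .
\]
So \eqref{acc} and \eqref{well2} give $\|\omega\na\dot u\|_6\le C(\|\omega^2\ddot u\|_2+b+Z)$. Thus $\sqrt t\,\|\omega\na\dot u\|_6$ is bounded in $L^2(0,T)$. Finally, $\|\omega^2\na\dot u\|_2\le CZ_\omega$ and
\[
\|\omega^2\na\dot u\|_q\le CZ_\omega^{1-\vartheta}\|\omega\na\dot u\|_6^\vartheta\le Ct^{-\vartheta/2}\big(Z_\omega+\sqrt t\,\|\omega\na\dot u\|_6\big).
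\]
Both are integrable in time, since $\vartheta<1$.
\end{proof}

\begin{lem}\label{lem43}
We have $\sup_{[0,T]}(\|\na\rho\|_\cX+\|\na P\|_\cX)\le C$. For $0<\tau<T$,
\[
\sup_{[\tau,T]}\big(\|u\|_{H^3\cap W^{3,q}}+\|\dot u\|_{H^2}+\|u_t\|_{H^2}\big)+\int_\tau^T\|u_{tt}\|_{H^1}^2dt\le C(\tau).
\]
\end{lem}
\begin{proof}
Let $\Gamma=1+\|\na\rho\|_\cX+\|\na P\|_\cX$. We have $\dot\rho=-\rho\dv u$, $\dot P=-\gamma P\dv u$ and $\rho+P\le C\omega$. So \eqref{transp} gives
\[
\Gamma'\le Cb\,\Gamma+C\|\omega\na^2\dv u\|_{L^2\cap L^q}.
\]
Apply \eqref{well} for $\Delta$ to $v=\dv u$, which satisfies $\nu\Delta v=\dv(\rho\dot u+\na P-\rho\na f)$. Since $|\omega\,\dot u\cdot\na\rho|\le C\Gamma|\rho\dot u|$, we obtain
\[
\|\omega\na^2\dv u\|_{L^2\cap L^q}\le Cb\,\Gamma+C\|\omega^2\na\dot u\|_{L^2\cap L^q}.
\]
Lemma \ref{lem42} and Gronwall's inequality give $\Gamma\le C$.

From now on constants depend on $\tau$. On $[\tau/4,T]$, $Y$ is bounded and $Z\in L^2$. Multiplying \eqref{wt2} with $\chi=1$ by $t-\tau/4$, we get
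\[
\sup_{[\tau/2,T]}(Z+b)+\int_{\tau/2}^T\|\sqrt\rho\,\ddot u\|_2^2dt\le C .
\]
Hence $\|u\|_{W^{1,\infty}}$, $\|\rho_t\|_\infty$ and $\|u_t\|_6$ are bounded on $[\tau/2,T]$. Applying $\cD$ to \eqref{acc} gives
\[
\rho D_t\ddot u=\cL\ddot u+\dv(\bQ_2+\rho g\otimes u)+(\rho g)_t,\qquad|\bQ_2|\le Cb(|\na\dot u|+\Xi).
\]
The terms $\bQ_2$, $\rho g\otimes u$ and $(\rho g)_t=(\na^2f)(\rho_tu+\rho u_t)$ are bounded in $L^2$. Testing with $(t-\tau/2)\ddot u$ and using Lemma \ref{lemL2}, we find
\[
\sup_{[\tau,T]}\|\sqrt\rho\,\ddot u\|_2+\int_\tau^T\|\ddot u\|_{H^1}^2dt\le C .
\]
Then \eqref{acc} and Lemma \ref{lemL2} bound $\dot u$ in $H^2$. The equation $\cL u=\rho\dot u+\na P-\rho\na f$ next bounds $\na^2u$ in $\cX$. The remaining estimates follow from $u_t=\dot u-u\cdot\na u$ and
\[
u_{tt}=\ddot u-u\cdot\na\dot u-u_t\cdot\na u-u\cdot\na u_t .\qedhere
\]
\end{proof}

\section{Large-time estimates}

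In this section $(\rho,u)$ satisfies the assumptions of Theorem \ref{thm2}, and $t\ge1$. Constants may depend on the solution, but not on $t$. By Lemma \ref{lemE}, $X\in L^2(1,\infty)$ and Lemma \ref{lemB} applies on $[1,\infty)$. Note that $f\in C^1$ and $\na f\in L^\infty$.

\begin{lem}\label{lem51}
The function $\mathsf e=X+Y^2$ belongs to $L^2(1,\infty)$ and tends to zero as $t\to\infty$.
\end{lem}
\begin{proof}
Let $\beta(t)^2=\int_{t-2}^{t+1}X^2ds$ for $t\ge3$. Then $\beta\in L^2(3,\infty)$ and $\beta\to0$. The function $\mathcal G=\cE+C_1$ is comparable to $1+X^2$ for large $C_1$, and \eqref{B2} gives $(1/\mathcal G)'\ge-C(X+X^2)$. For large $t$ there is $s\in[t-1,t]$ with $X(s)\le1$, and then $1/\mathcal G(t)\ge c-C\beta(t)$. So $X$ is bounded on $[1,\infty)$.

Now $\cE'+\frac12Y^2\le CX$ and $|\cE|\le CX$. A cutoff in time gives $\int_{t-1}^tY^2ds\le C\beta(t)$. Since $(1+Y^2)'\le C(1+Y^2)^2$ by \eqref{B3}, Gronwall's inequality on unit intervals shows that $Y$ is bounded.

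Then \eqref{B3} reads $(Y^2)'+\frac\mu2Z^2\le CX$. Multiplying by $s-t+1$ and integrating over $[t-1,t]$ gives
\[
Y(t)^2+\int_{t-1/2}^tZ^2ds\le C\beta(t).
\]
In particular $Y^2\in L^2(1,\infty)$ and $Y\to0$. By \eqref{Xineq} and \eqref{B1}, $|a(u,u)'|\le C(X+Z^2)$. Hence $X(t)^2\le C\beta(t)\to0$.
\end{proof}

\begin{lem}\label{lem52}
Every sequence $t_n\to\infty$ has a subsequence along which $\rho(t_n)-\rho_*\to0$ in $L^i$ for all $i\in(2,\infty)$, where $\rho_*$ is a steady state. Moreover $\|\na u\|_6\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
By \eqref{mom}, $\Pi=\nu\dv u-\Delta^{-1}\dv(\rho\dot u)+\Delta^{-1}\dv R$. The first two terms tend to zero in $L^2$ and in $L^6$ respectively. Multiplication by $\na f\in L^3$ is compact from $\dot H^1$ to $L^2$, and hence from $L^2$ to $\dot H^{-1}$. So the third term converges in $L^2$ along a subsequence.

Thus $\Pi(t_n)$, and with it $\rho(t_n)$, converges in measure on $\R^3$. Since $\rho-\rho_s$ is bounded in $L^2\cap L^\infty$, the convergence holds in $L^i$. Passing to the limit in \eqref{mom} shows that the limit $\rho_*$ is a steady state. Finally, along the subsequence,
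\[
\|\na u\|_6\le C\big(Y+\|P-P(\rho_*)\|_6+\|\rho-\rho_*\|_6\|\na f\|_3\big)\to0 .\qedhere
\]
\end{proof}

Let $\mathcal A$ be the set of all these limits. We recall the elementary structure of a steady state $\rho_*$; compare \cite{Erban}. The function $P(\rho_*)$ is Lipschitz, so $\rho_*$ is continuous and tends to $\rho_\infty$ at infinity. On each component $O$ of $\{\rho_*>0\}$ we have $h(\rho_*)=f-k'$ for a constant $k'$, which we call the \emph{level} of $O$. Since $f=k'$ on $\partial O$, the set $O$ is a component of $\{f>k'\}$. The only unbounded component is $\Omega$, where $\rho_*=\rho_s$. All the others lie in $\Sigma$.

Now fix $k\in\R$ and a bounded component $U$ of $\{f>k\}$ such that $\na f\ne0$ on $\partial U$. Let $c_U=\int_Uh^{-1}(f-k)dx$. We say that $\rho_*$ \emph{fills} $U$ if $h(\rho_*)\ge f-k$ on $U$. A component of level $k'\le k$ that meets $U$ contains $U$. Therefore, if $\rho_*$ does not fill $U$, every component meeting $U$ has level $k'>k$ and lies in $U$. It follows that
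\begin{equation}\label{fill}
\rho_*\text{ fills }U\quad\Longleftrightarrow\quad\int_U\rho_*\,dx\ge c_U .
\end{equation}

\begin{lem}\label{lem53}
For every $\delta>0$ there is $\eta>0$ such that $\na f\neq0$ on $\overline U\cap\{f\le k+4\eta\}$, and every steady state with $\int_U\rho_*dx\le c_U-\delta$ vanishes on $U\cap\{f\le k+4\eta\}$.
\end{lem}
\begin{proof}
The critical points of $f$ in $\overline U$ form a compact subset of $U$. Choose a compact connected set $U'\subset U$ that contains them and satisfies $\int_{U'}h^{-1}(f-k)dx>c_U-\delta$. Choose $\eta$ so small that $f>k+4\eta$ on $U'$ and $\int_{U'}h^{-1}(f-k-4\eta)dx>c_U-\delta$.

Suppose that $\int_U\rho_*dx\le c_U-\delta$, and that $\rho_*(x)>0$ at some $x\in U$ with $f(x)\le k+4\eta$. The component $O$ containing $x$ lies in $U$ and has level $k'\in(k,k+4\eta)$. The maximum of $f$ over $\overline O$ is attained in $O$, at a critical point. So $O$ meets $U'$, and hence contains it. Then $\int_U\rho_*dx\ge\int_{U'}h^{-1}(f-k')dx>c_U-\delta$, a contradiction.
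\end{proof}

For such an $\eta$ and for $0<s\le1$, put
\[
U_s=\{x\in U:|f(x)-k-2\eta|<s\eta\},\qquad\Theta(s)=\|\rho(t)\|_{L^1(U_s)}+\|P(t)\|_{L^{6/5}(U_s)} .
\]
The following linear estimate is the key to Theorem \ref{thm2}.

\begin{lem}\label{lem54}
There is $\theta_0>0$, independent of $t$, such that $\Theta(1)\le\theta_0$ implies $\Theta(1/4)\le C\mathsf e(t)$.
\end{lem}
\begin{proof}
Fix a field $\mathbf b\in C_c^\infty$ with $\mathbf b\cdot\na f\ge1$ on $U_1$. For $0<s<s'\le1$, let $\chi$ be a Lipschitz cutoff that equals $1$ on $U_s$, vanishes outside $U_{s'}$, and satisfies $0\le\chi\le1$ and $|\na\chi|\le C/(s'-s)$. Testing $\rho\na f=\rho\dot u-\cL u+\na P$ with $\chi^2\mathbf b$ gives
\[
\int\rho\chi^2dx\le CY\|\sqrt\rho\,\chi\|_2+\frac C{s'-s}\big(X+\|P\|_{L^1(U_{s'})}\big).
\]
By Young's inequality,
\begin{equation}\label{L1}
\|\rho\|_{L^1(U_s)}\le\frac C{s'-s}\big(\mathsf e+\|P\|_{L^1(U_{s'})}\big).
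\end{equation}
Next, apply $\Delta^{-1}\dv$ to the identity
\[
\na(\chi P)=\dv(\chi\bS(u))+\big(P\,\mathrm{Id}-\bS(u)\big)\na\chi+\chi\rho(\na f-\dot u).
\]
For the first term we use the Calder\'on--Zygmund estimate in $L^{6/5}$. The kernel of $\Delta^{-1}\dv$ is $O(|x|^{-2})$ and so lies in $L^{6/5}_{\rm loc}$. Hence the other terms need only be estimated in $L^1$. Since $\|\chi\rho\dot u\|_1\le\|\rho\|_{L^1(U_{s'})}+Y^2$, we get
\begin{equation}\label{L2}
\|P\|_{L^{6/5}(U_s)}\le\frac C{s'-s}\big(\mathsf e+\|P\|_{L^1(U_{s'})}\big)+C\|\rho\|_{L^1(U_{s'})} .
\end{equation}
Let $\xi=(\gamma-1)/(6\gamma-5)$. By H\"older's inequality,
\[
\|P\|_{L^1(U_{s'})}\le C\|\rho\|_{L^1(U_{s'})}^{1-5\xi}\|P\|_{L^{6/5}(U_{s'})}^{6\xi}\le C\Theta(s')^{1+\xi}.
\]
We use \eqref{L2} between $s$ and $(s+s')/2$, and \eqref{L1} between $(s+s')/2$ and $s'$. This gives
\begin{equation}\label{L3}
\Theta(s)\le\frac C{s'-s}\big(\mathsf e+\Theta(s')^{1+\xi}\big).
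\end{equation}

Suppose that $\Theta(1/2)^{1+\xi}>\mathsf e$, and let $s_n=\frac12+2^{-n-1}$. As $\Theta$ is nondecreasing, \eqref{L3} gives $\Theta(s_{n+1})\le C2^n\Theta(s_n)^{1+\xi}$. If $C\theta_0^\xi\le2^{-1/\xi}$, induction shows that $\Theta(s_n)\le2^{-n/\xi}\theta_0$. So $\Theta(1/2)=0$, a contradiction. Therefore $\Theta(1/2)^{1+\xi}\le\mathsf e$, and \eqref{L3} with $s=1/4$, $s'=1/2$ finishes the proof.
\end{proof}

\begin{lem}\label{lem55}
Either every element of $\mathcal A$ fills $U$, or none does.
\end{lem}
\begin{proof}
Suppose that some $\rho_*\in\mathcal A$ does not fill $U$. By \eqref{fill}, $\int_U\rho_*dx=c_U-2\delta$ with $\delta>0$. Take $\eta$ from Lemma \ref{lem53}. Let $\psi$ be a smooth nondecreasing function that equals $0$ below $k+\frac74\eta$ and $1$ above $k+\frac94\eta$. The functions $\varphi=\psi(f)\mathbf 1_U$ and $\chi=\psi'(f)\mathbf 1_U$ are Lipschitz. They satisfy $\na\varphi=\chi\na f$, and $\chi$ and $\na\chi$ vanish outside $U_{1/4}$. Define
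\[
m_U(t)=\int_U\rho\,dx,\qquad\mathfrak m(t)=\int\rho\varphi\,dx-\int\chi\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)dx .
\]
Test the continuity equation with $\varphi$, and test the local energy identity
\[
\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)_t+\dv\Big[\Big(\frac12\rho|u|^2+\frac{\gamma P}{\gamma-1}\Big)u\Big]=u\cdot\cL u+\rho u\cdot\na f
\]
with $\chi$. The mass flux $\int\rho u\cdot\na\varphi\,dx$ cancels in the difference, and
\[
\mathfrak m'=\int\bS(u):\na(\chi u)\,dx-\int\Big(\frac12\rho|u|^2+\frac{\gamma P}{\gamma-1}\Big)u\cdot\na\chi\,dx .
\]
Since $\|u\|_6\le CX\le C$, Lemma \ref{lem54} gives
\begin{equation}\label{mass}
|\mathfrak m'|\le C\big(X^2+\Theta(1/4)X\big)\le C\mathsf e^2\qquad\text{whenever }\Theta(1)\le\theta_0 .
\end{equation}

Consider any sequence $t_n\to\infty$ with $m_U(t_n)\le c_U-\delta$. By Lemmas \ref{lem52} and \ref{lem53}, a subsequence of $\rho(t_n)$ tends to a steady state that vanishes on $U\cap\{f\le k+4\eta\}$. Along it, $\Theta(1)\to0$ and $\mathfrak m-m_U\to0$. Hence there is $T_1$ such that
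\[
t\ge T_1\ \text{ and }\ m_U(t)\le c_U-\delta\quad\Longrightarrow\quad\Theta(1)\le\theta_0\ \text{ and }\ |\mathfrak m(t)-m_U(t)|\le\delta/8 .
\]
By Lemma \ref{lem51} and the choice of $\rho_*$, there is $t_1\ge T_1$ with $m_U(t_1)\le c_U-\frac32\delta$ and $C\int_{t_1}^\infty\mathsf e^2dt\le\delta/8$. As long as $m_U\le c_U-\delta$ on $[t_1,t]$, \eqref{mass} gives
\[
m_U(t)\le m_U(t_1)+\tfrac38\delta\le c_U-\tfrac98\delta .
\]
By continuity, this holds for all $t\ge t_1$. By \eqref{fill}, no element of $\mathcal A$ fills $U$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: smooth positive data.} We show that $T_*=\infty$ under the assumptions of Proposition \ref{pro}. Suppose that $T_*<\infty$. By Lemma \ref{lem41}, $\rho\ge c\inf\rho_0$. By Lemma \ref{lem43}, $\|u\|_{H^3}$, $\|\dot u\|_{H^2}$ and $\|\na\rho\|_\cX$ are bounded on $[T_*/2,T_*)$. On this interval, with constants now depending on $\inf\rho_0$ and $\|f\|_{H^3}$,
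\begin{gather*}
\|\na^2u\|_{H^2}\le C\|\rho\dot u+\na P-\rho\na f\|_{H^2}\le C(1+\|\na^3\rho\|_2),\\
\frac d{dt}\|\na^3\rho\|_2\le C\big(1+\|\na^3\rho\|_2+\|\na^2u\|_{H^2}\big).
\end{gather*}
So $\|\rho-\rho_\infty\|_{H^3}$ is bounded too, which contradicts Lemma \ref{lemloc}.

\emph{Step 2: approximation.} For data satisfying \eqref{reg} and \eqref{small}, and for $n\ge2$, set
\[
\rho_0^n=j_n*\big((1-\tfrac1n)\rho_0+\tfrac1n\rho_\infty\big),\qquad u_0^n=j_n*u_0,\qquad f^n=j_n*f ,
\]
where the $j_n$ are nonnegative mollifiers whose widths tend to zero fast enough. The corresponding steady densities satisfy $\rho_s^n\le\bar\rho$. By convexity, $\rho_0^n\le\tilde\rho$ and $\|(\rho_0^n-\bar\rho)_+\|_p\le M$.

The norms in \eqref{reg} stay bounded. Only the pressure for $\gamma<2$ needs comment. We have $\na\rho_0=0$ where $\rho_0=0$, and elsewhere
\[
P''(\rho_0)|\na\rho_0|^2=\Delta P(\rho_0)-P'(\rho_0)\Delta\rho_0\in L^2\cap L^q .
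\]
Since $(1-\frac1n)\rho_0+\frac1n\rho_\infty\ge\rho_0/2$, this gives a uniform bound before mollification. For fixed $n$ the density is bounded below, so the bound survives a fine enough mollification.

As a function of $(\rho,f)$, $G$ is continuous and is $O(|\rho-\rho_\infty|^2+f^2)$ on bounded sets. Hence $C_0^n\to C_0$. We claim that $\limsup N_0^n\le N_0$. For $t\le t_0$ we have $t^{\kappa-1/2}K^n(t)\le t_0^\kappa\|\na u_0\|_2$. For $t_0\le t\le1$, Lemma \ref{lemL2} lets us restrict the infimum defining $K(t)$ to a bounded subset of $H^1$. Since $\sqrt{\rho_0^n}\to\sqrt{\rho_0}$ uniformly and $u_0^n\to u_0$ in $L^2$, we get $K^n\le K+o(1)$ uniformly on $[t_0,1]$. Letting $t_0\to0$ proves the claim.

If $\ve_0$ is small, Proposition \ref{pro} therefore applies for large $n$ with $\delta=3\ve^\alpha$. We obtain global solutions $(\rho^n,u^n)$ that satisfy the estimates of Sections 3 and 4 uniformly. By \eqref{h1} and \eqref{B1}, $\rho^n_t$ and
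\[
(\rho^nu^n)_t=\rho^n\dot u^n-\dv(\rho^nu^n\otimes u^n)
\]
are bounded in $L^2(0,T;L^2)$. By the Aubin--Lions lemma, a subsequence converges locally uniformly in $\R^3\times(0,\infty)$. Its limit solves \eqref{NS}--\eqref{data}, lies in the class \eqref{class}, and satisfies \eqref{unif} and \eqref{sup}. By Lemmas \ref{lem41} and \ref{lemL2}, it also satisfies
\begin{equation}\label{extra}
\int_0^T\big(\|\na u\|_\infty+t\|\dot u\|_{H^1}^2\big)dt<\infty .
\end{equation}

\emph{Step 3: uniqueness.} Let $(\rho_1,u_1)$ be another solution in the class \eqref{class} with the same data. Put $z=\rho_1-\rho$ and $w=u_1-u$. Then $z_t+\dv(zu)=-\dv(\rho_1w)$, and $\|\dv(\rho_1w)\|_2\le C\|\na w\|_2$. By \eqref{extra},
\[
\|z(t)\|_2^2\le Ct\int_0^t\|\na w\|_2^2ds .
\]
We also have $|P(\rho_1)-P|\le C|z|$ and
\[
\rho_1(w_t+u_1\cdot\na w)-\cL w=-\na\big(P(\rho_1)-P\big)+z(\na f-\dot u)-\rho_1w\cdot\na u .
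\]
Testing with $w$, we find that $\Psi=\|\sqrt{\rho_1}\,w\|_2^2+\mu\int_0^t\|\na w\|_2^2ds$ satisfies
\[
\Psi'\le C\big(t+t\|\dot u\|_3^2+\|\na u\|_\infty\big)\Psi .
\]
As $t\to0$,
\[
\int\rho_1|w|^2dx=\int(\rho_1u_1-\rho u-zu)\cdot w\,dx\to0,
\]
because $u$ and $w$ are bounded in $H^1$. By \eqref{extra} and Gronwall's inequality, $\Psi=0$. Hence $w=0$ and $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion follows from Lemmas \ref{lem51} and \ref{lem52}. Assume \eqref{sard}. It suffices to show that $\mathcal A$ has only one element.

Suppose that $\rho_1,\rho_2\in\mathcal A$ and $\rho_1(x_0)>\rho_2(x_0)$. All steady states agree on $\Omega$. So the component $O$ of $\{\rho_1>0\}$ containing $x_0$ lies in $\Sigma$. By \eqref{sard}, we can choose $k$ with
\[
f(x_0)-h(\rho_1(x_0))<k<f(x_0)-h(\rho_2(x_0))
\]
that is not the value of $f$ at any critical point in $\Sigma$. Let $U$ be the component of $\{f>k\}$ containing $x_0$. The level of $O$ is less than $k$, so $U\subset O$. Thus $\overline U\subset\Sigma$, and $\na f\ne0$ on $\partial U$. The state $\rho_1$ fills $U$, while $\rho_2$ does not, because $h(\rho_2(x_0))<f(x_0)-k$. This contradicts Lemma \ref{lem55}.
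\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Evaluation at the origin is unbounded on $H^{3/2}$. Averaging over rotations preserves the value at the origin and does not increase the norm. So there are radial $\varphi_n\in C_c^\infty$ with $\|\varphi_n\|_{H^{3/2}}\to0$ and $\varphi_n(0)\to+\infty$. Let $u_0^n=\na\varphi_n$. For large $n$, Theorem \ref{thm1} applies with $p=\infty$, by \eqref{Nbounds}. The solution is smooth by Step 1 above. By uniqueness it is radial: $u=v(s,t)x/s$, where $s=|x|$. We omit the index $n$ on the solution.

The momentum equation becomes
\[
\partial_sF=(\rho v)_t+\partial_s(\rho v^2)+2\rho v^2/s .
\]
Integrate over $s\in(0,\infty)$, and use $\nu\,\partial_t\log\rho=-F-\Pi$ at the origin. This gives
\[
\nu\,\partial_t\log\rho(0,t)+P(\rho(0,t))\ge\frac d{dt}\int_0^\infty\rho v\,ds .
\]
At $t=0$ the integral equals $-\rho_\infty\varphi_n(0)$. At $t=1$, \eqref{unif} and the energy bound give
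\[
\int_0^\infty\rho|v|\,ds=\frac1{4\pi}\int\frac{\rho|u|}{|x|^2}dx\le C\|\rho u\|_{L^2\cap L^6}\le C,
\]
with $C$ independent of $n$. Therefore
\[
\nu\log\frac{\rho(0,1)}{\rho_\infty}+\int_0^1P(\rho(0,t))\,dt\ge\rho_\infty\varphi_n(0)-C\to\infty ,
\]
which forces $\sup_{0\le t\le1}\rho(0,t)\to\infty$.
\end{proof}

\end{document}
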